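\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Diophantine analysis under bases in a self-similar set]{Diophantine analysis of the expansions of a fixed point under bases in a self-similar set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11K55; Secondary 11J83, 28A80}
\keywords{Beta expansion, Parameter space, Shrinking target, Self-similar measure}

\begin{abstract}
Let $T_\beta$ be the beta-transformation, and fix $x\in(0,1]$, centres $x_n\in[0,1]$ and radii $\varphi(n)$. L\"u, Wang and Wu showed that the bases $\beta>1$ for which $|T_\beta^nx-x_n|<\varphi(n)$ infinitely often form a Lebesgue null or conull set according as $\sum\varphi(n)$ converges or diverges. We prove this dichotomy for every self-similar measure of dimension greater than $1/2$, for instance the natural measure on a copy of the middle-third Cantor set. No separation condition is needed, and the number of hits satisfies an asymptotic formula. For non-atomic self-similar measures of smaller dimension we prove the same for all bases beyond a threshold, which does not change when the measure is translated or rescaled.
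\end{abstract}

\maketitle

\section{Introduction}

For $\beta>1$, R\'enyi's beta-transformation \cite{Re} is the map $T_\beta y=\beta y-\lfloor\beta y\rfloor$ on $[0,1]$. It preserves a unique absolutely continuous probability measure $\nu_\beta$, the Parry measure \cite{Pa}, and the ergodic theorem describes the orbit of almost every point. If the point is fixed and the base varies, each base brings its own dynamical system and no ergodic theorem applies. The study of this situation begins with the following result; see \cite{Sn} for more general families of maps.

\begin{theorem}[Schmeling, \cite{Sc}]
Let $x\in(0,1]$. For Lebesgue almost every $\beta>1$, the sequence $\{T_\beta^nx\}$ is dense in $[0,1]$.
\end{theorem}

Given $\{x_n\}\subset[0,1]$ and $\varphi\colon\mathbb N\to(0,1]$, the speed of approximation is measured by the set
\[
E_x(\{x_n\},\varphi)=\{\beta>1\colon |T_\beta^nx-x_n|<\varphi(n)\text{ for infinitely many }n\}.
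\]
Its size has been studied from two sides.
\begin{itemize}
\item The Hausdorff dimension was found in increasing generality by Persson \& Schmeling \cite{PS}, Li, Persson, Wang \& Wu \cite{LPWW} and L\"u \& Wu \cite{LW1}. Aspenberg \& Persson \cite{AP} treated other families of maps.
\item The Lebesgue measure was found by L\"u \& Wu \cite{LW2} for $x=1$, $x_n\equiv0$, and then in general as follows.
\end{itemize}

\begin{theorem}[L\"u, Wang \& Wu, \cite{LWW}]\label{T:LWW}
For all $x\in(0,1]$, $\{x_n\}$ and $\varphi$, the set $E_x(\{x_n\},\varphi)$ is Lebesgue null if $\sum\varphi(n)<\infty$, and is conull in $(1,\infty)$ otherwise.
\end{theorem}

This says nothing about the bases in a given null set, such as a copy of the Cantor set. For approximation by rationals the corresponding question goes back to Mahler \cite{Mah}, and it was answered for self-similar measures by B\'enard, He \& Zhang \cite{BHZ}. For a fixed base and a point taken from a fractal, see \cite{HS,ABS} on normality and \cite{DLWW,CY} on shrinking targets. The closest result that we know with the base taken from a fractal is due to Baker \cite{Ba}. He proved that $\{\beta^n\}$ is almost surely equidistributed modulo one for a class of separated self-similar measures of dimension greater than $1/2$.

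Three obstacles appear when Lebesgue measure in Theorem \ref{T:LWW} is replaced by a singular measure.
\begin{enumerate}
\item The proof in \cite{LWW} counts full cylinders, and a singular measure may give no mass to most of them. A hypothesis on dimension alone cannot suffice, since the bases for which $\{T_\beta^n1\}$ stays away from $0$ form a set of full Hausdorff dimension \cite{Sc}.
\item Unlike $\beta^n$, the function $\beta\mapsto T_\beta^nx$ is not the reduction of a smooth function modulo one. It is given by exponentially many different polynomials.
\item Since $\varphi$ is not monotone, each time $n$ needs its own estimate, with a summable error. Methods that average over time do not provide this.
\end{enumerate}

A probability measure $\mu$ on $\mathbb R$ is \emph{self-similar} if $\mu=\sum_{a\in\mathcal A}\pi_a\,g_a\mu$ for finitely many maps $g_a(t)=r_at+c_a$ with $0<|r_a|<1$ and weights $\pi_a>0$. Arbitrary overlaps are allowed. We write $\dim\mu$ for its Hausdorff dimension, and put
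\[
B_n=\{y\in[0,1)\colon|y-x_n|<\varphi(n)\},\qquad \Phi(N)=\sum_{n\le N}\varphi(n).
\]

\begin{theorem}\label{T:main}
Let $\mu$ be a non-atomic self-similar measure. There is a number $\beta_\mu\ge1$, the same for all affine images of $\mu$, with
\[
\beta_\mu=1\quad\text{whenever}\quad\dim\mu>1/2,
\]
such that the following holds for all $x\in(0,1]$, $\{x_n\}\subset[0,1]$ and $\varphi\colon\mathbb N\to(0,1]$. The set $E_x(\{x_n\},\varphi)$ has zero or full $\mu$-measure in $(\beta_\mu,\infty)$ according as $\sum\varphi(n)$ converges or diverges. In the latter case, for every $\epsilon>0$ and $\mu$-almost every $\beta>\beta_\mu$,
\begin{equation}\label{E:count}
\#\{n\le N\colon T_\beta^nx\in B_n\}=\sum_{n\le N}\nu_\beta(B_n)+O\big(\Phi(N)^{1/2}\log^{3/2+\epsilon}\Phi(N)\big).
\end{equation}
\end{theorem}

Lebesgue measure on a unit interval is self-similar, so Theorem \ref{T:main} contains Theorem \ref{T:LWW}. When $\dim\mu\le1/2$, it applies to every translate of $\mu$ that lies far enough to the right. The proof also gives an exponential rate of equidistribution.

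\begin{theorem}\label{T:equi}
Suppose that $\mu$ as above is supported in $(\beta_\mu,\infty)$, and let $x\in(0,1]$. There are $C,c>0$ such that for all $n$ and all intervals $B$,
\[
\Big|\mu\{\beta\colon T_\beta^nx\in B\}-\int\nu_\beta(B)\,d\mu(\beta)\Big|\le Ce^{-cn}.
\]
\end{theorem}

\begin{corollary}\label{C:Cantor}
Let $\mu$ be the natural measure on a copy of the middle-third Cantor set in $[1,\infty)$, and let $x\in(0,1]$, $y\in[0,1]$. For $\mu$-almost every $\beta$, the orbit $\{T_\beta^nx\}$ is equidistributed with respect to $\nu_\beta$, and
\[
\liminf_{n\to\infty}n\log n\,|T_\beta^nx-y|=0,\qquad \lim_{n\to\infty}n(\log n)^2|T_\beta^nx-y|=\infty .
\]
\end{corollary}

\begin{remark}
We expect that $\beta_\mu=1$ is admissible for every non-atomic self-similar measure, but we have not been able to prove this. The case of small bases with $\dim\mu\le1/2$ remains open.
\end{remark}

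The idea is to write a $\mu$-random base as a point $\alpha$ plus a sparse sum of fair coin tosses. The point $\alpha$ determines the position of the orbit $p$ steps before the target time, and the speed at which the orbit moves with the base. At resolution $\beta^{-p}$ there are about $\beta^{2p}$ such pairs. We show that the coins fail to smooth out the law of $T_\beta^nx$ for at most about $\beta^{p}$ of them, while each pair has probability about $\beta^{-2p\dim\mu}$. This is where $1/2$ comes from. For large bases we use instead that the digits fill a long arithmetic progression.

Several devices are borrowed. Splitting a sparse convolution factor off a self-similar measure is an idea of Shmerkin \cite{Sh}, and coins are extracted from inhomogeneous systems in a similar way in \cite{ABS}. The count of bad pairs is a kind of local smoothing estimate for dilates of a Cantor measure, in the spirit of \cite{La}. Its proof propagates a supremum and a Lipschitz bound together, as in Dolgopyat's method \cite{Do,DJ}. Bounds for products of Dirichlet kernels in a large base are familiar from work on missing digits \cite{May}.

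Section 2 collects preliminaries. Section 3 constructs the coins and states the key Fourier estimate, which is proved in Section 4 for $\dim\mu>1/2$ and in Section 5 for large bases. Sections 6 and 7 contain the convergent and divergent parts of Theorem \ref{T:main}, together with the proofs of Theorem \ref{T:equi} and Corollary \ref{C:Cantor}.

\section{Preliminaries}

\subsection{Notation}
The point $x\in(0,1]$ is fixed throughout. We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$. The positive constants $C,c$ may change from line to line. They may depend on $x$, on $\mu$ and on the constants fixed in the next subsection.

\subsection{Self-similar measures}
For a word $u$ over $\mathcal A$, let $g_u$, $r_u$ and $\pi_u$ be the corresponding composition and products. Let $J=[\beta_-,\beta_+]$ be the convex hull of the support of $\mu$.

\begin{lemma}\label{L:mu}
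$(i)$ There is $s_0\in(0,1]$ such that $\mu(B(t,r))\le Cr^{s_0}$ for all $t$ and $r$.

$(ii)$ If $\dim\mu>1/2$, there are $s\in(1/2,1)$ and $\gamma\in(0,1)$ such that for all $r>0$,
\[
\mu\{t\colon\mu(B(t,r))>r^s\}\le Cr^\gamma.
\]
\end{lemma}
\begin{proof}
Item $(i)$ is \cite[Proposition 2.2]{FL}. By \cite[Theorem 5.1 and Remark 5.2]{SS}, the $L^{1+\epsilon}$ dimension of a self-similar measure tends to its Hausdorff dimension as $\epsilon\downarrow0$. So if $1/2<s<s'<\dim\mu$, then $\int\mu(B(t,r))^\epsilon d\mu(t)\le Cr^{\epsilon s'}$ for some $\epsilon>0$. Markov's inequality gives $(ii)$.
\end{proof}

Since $\mu$ has no atoms, two of the maps have different fixed points, and hence do not commute. After passing to words of length two, we may therefore assume that $\mathcal A$ contains letters $0,1$ with
\[
r_0=r_1,\qquad \pi_0=\pi_1,\qquad c_0\ne c_1 .
\]
Let $\underline r$ and $\overline r$ be the least and the largest $|r_a|$. Put $\delta=\min\{2s-1,\gamma\}/20$ if $\dim\mu>1/2$, and $\delta=s_0/30$ otherwise. Choose an integer $L\ge1$ with $(1-2\pi_0)^L\le\delta/2$. Then choose $\rho\geq2$ so large that, with $M=\lfloor\underline r^L\rho/4\rfloor$,
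\begin{equation}\label{E:rho}
\rho\ge\underline r^{-L-1},\qquad M\ge2\rho^{1-\delta},\qquad
\rho^\delta\ge(\#\mathcal A)^L\Big(2+\frac{\log\rho}{\log(1/\overline r)}\Big)^{\#\mathcal A}\ge2 .
\end{equation}
Let $q\ge\max\{9M^2,2/\delta\}$ be an even integer. If $\dim\mu>1/2$, put $\beta_\mu=1$. Otherwise choose $\beta_\mu\ge3$ such that
\begin{equation}\label{E:betamu}
C_0\log\beta\le\beta^{s_0/(4q)}\quad\text{for all }\beta\ge\beta_\mu,
\end{equation}
where $C_0$ is the absolute constant of Lemma \ref{L:Theta}. The same choices work for every affine image of $\mu$.

The restriction of $\mu$ to $(\beta_\mu,\infty)$ is the sum of the measures $\pi_u\,g_u\mu$ over the minimal words $u$ with $g_u(J)\subset(\beta_\mu,\infty)$. So \emph{we assume from now on that $J\subset(\beta_\mu,\infty)$.}

\subsection{Beta-expansion}
The digits of $y$ in base $\beta$ are $\varepsilon_j(y,\beta)=\lfloor\beta T_\beta^{j-1}y\rfloor$. Let $\Sigma_j(\beta)$ be the set of words formed by the first $j$ digits of points of $[0,1)$. Then $\#\Sigma_j(\beta)\le\beta^{j+1}/(\beta-1)$ by \cite{Re}. For a word $w$ of length $j$, put $P_w(\beta)=\sum_{i=1}^jw_i\beta^{j-i}$. The points whose expansion begins with $w\in\Sigma_j(\beta)$ form an interval, called a cylinder of order $j$. Its left endpoint is $\beta^{-j}P_w(\beta)$, and on it $T_\beta^jy=\beta^jy-P_w(\beta)$.

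Exponential mixing is classical for each $\beta$ (see \cite{Ph}). We need it uniformly.

\begin{lemma}\label{L:mix}
For $\beta\in J$, the density $h_\beta$ of $\nu_\beta$ is non-increasing and $h_\beta\asymp1$. There is $\theta\in(0,1)$ such that for all $\beta\in J$, $j\ge0$, $f$ of bounded variation and Borel sets $B\subset[0,1)$,
\[
\Big|\int_{T_\beta^{-j}B}f\,dy-\nu_\beta(B)\int_0^1f\,dy\Big|\le C\theta^j\|f\|_{BV}|B| .
\]
\end{lemma}
\begin{proof}
The transfer operator satisfies $\mathcal L\one_{[0,t)}=\beta^{-1}(\lfloor\beta t\rfloor+\one_{[0,T_\beta t)})$. Hence
\begin{equation}\label{E:ren}
\mathcal L^j\one_{[0,t)}=\sum_{i=1}^j\varepsilon_i(t,\beta)\beta^{-i}\mathcal L^{j-i}1+\beta^{-j}\one_{[0,T_\beta^jt)} .
\end{equation}
For $t=1$ this is a renewal equation. Its solution is $\mathcal L^j1=\sum_{i=0}^jU_{j-i}\beta^{-i}\one_{[0,T_\beta^i1)}$, where $\sum U_jz^j=(1-\sum q_iz^i)^{-1}$ and $q_i=\varepsilon_i(1,\beta)\beta^{-i}$.

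We have $0\le q_i\le\beta_+\beta_-^{-i}$, $q_1\ge1/2$ and $\sum q_i=1$. Under these conditions the functions $(1-\sum q_iz^i)/(1-z)$ form a compact family of analytic functions on $|z|<\beta_-$, and none of them vanishes on $|z|\le1$. So they are uniformly bounded away from zero on a slightly larger disc. Thus $U_j=U+O(\theta^j)$ with $U=1/\sum iq_i\asymp1$.

After increasing $\theta$, \eqref{E:ren} gives $\|\mathcal L^j\one_{[0,t)}-th_\beta\|_\infty\le C\theta^j$, where $h_\beta=U\sum_{i\ge0}\beta^{-i}\one_{[0,T_\beta^i1)}$ is Parry's density. Finally, $f$ is a superposition of the functions $\one_{[0,t)}$ with total mass at most $C\|f\|_{BV}$.
\end{proof}

\begin{lemma}\label{L:pert}
Let $\alpha\in J$, $j\ge1$, $r>0$, and let $B$ be an interval. There is a union of at most $C^j$ intervals, of total length at most $C^jr$, which contains $T_\beta^{-j}B\,\triangle\,T_\alpha^{-j}B$ for every $\beta\in J$ with $|\beta-\alpha|\le r$. Moreover $|\nu_\beta(B)-\nu_\alpha(B)|\le C|\beta-\alpha|^c$.
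\end{lemma}
\begin{proof}
As long as the digits of $y$ in the two bases agree, the two orbits are $C^jr$-close up to time $j$. So it suffices to take the points $y$ such that $T_\alpha^iy$ is within $C^jr$ of $\{0,1\}\cup\partial B$ for some $1\le i\le j$. Lemma \ref{L:mix} with $f=1$ then gives $|\nu_\beta(B)-\nu_\alpha(B)|\le C\theta^j+C^j|\beta-\alpha|$, and we optimize in $j$.
\end{proof}

\subsection{Cylinders in parameter space}
Put $Y_j(\beta)=T_\beta^jx$. A cylinder of order $j$ in parameter space is a set of bases on which the first $j$ digits of $x$ are constant. By induction on $j\ge1$ (see \cite[Section 2]{LWW}), it is an interval on which $Y_j$ is an increasing polynomial, and $Y_j$ vanishes at its left endpoint unless that endpoint is $1$. Derivatives of $Y_j$ refer to this polynomial. On $J$ we have
\begin{equation}\label{E:der}
Y_j'(\beta)=\sum_{i<j}\beta^{j-1-i}Y_i(\beta)\asymp\beta^j,\qquad|Y_j''(\beta)|\le Cj\beta^j .
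\end{equation}

\begin{lemma}\label{L:cut}
$(i)$ Let $0\le i\le j$. An interval $I\subset J$ that lies in a cylinder of order $i$ and has $|I|\le c(\sup I)^{-j}$ meets at most $j-i+1$ cylinders of order $j$.

$(ii)$ Let $\beta\in J$ and $j\ge1$. A subinterval of $J$ of length $O(\beta^{-j})$ containing $\beta$ meets $O(j)$ cylinders of order $j$. A subinterval of $[0,1)$ of length $O(\beta^{-j})$ meets $O(j)$ cylinders of order $j$ of $T_\beta$.
\end{lemma}
\begin{proof}
Let $i\le l<j$, and cut $I$ into pieces by the cylinders of order $l$. On each piece $\beta Y_l(\beta)$ varies by less than $1$, by \eqref{E:der}. On each piece except the leftmost it starts from $0$, so that piece is not cut at order $l+1$. The leftmost piece is cut at most once. This proves $(i)$. The same argument applies to $y\mapsto\beta T_\beta^ly$, and $(ii)$ follows by subdivision.
\end{proof}

\begin{lemma}\label{L:bdry}
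Let $j\ge1$ and $0<r\le1$.

$(i)$ If $B$ is an interval of length $r$, then $\mu\{Y_j\in B\}\le Cjr^{s_0}$.

$(ii)$ Outside a set of $\beta$ of $\mu$-measure at most $Cjr^{s_0}$, all $\beta'\in J$ with $|\beta'-\beta|\le r\beta^{-j}$ lie in one cylinder of order $j$.
\end{lemma}
\begin{proof}
Write $\mu=\sum\pi_u\,g_u\mu$ over the minimal words with $|r_u|\le(\max g_u(J))^{-j}$. Then $|r_u|\asymp\beta^{-j}$ on $g_u(J)$. By Lemma \ref{L:cut} and \eqref{E:der}, each of the two sets meets $g_u(J)$ in a set covered by $Cj$ intervals of length $Cr|r_u|$. Now apply Lemma \ref{L:mu}$(i)$.
\end{proof}

\section{Sparse perturbations in parameter space}

In Sections 3--5 we fix a large integer $k$, then a small $\kappa>0$. The constants $C,c$ do not depend on $k$ or $\kappa$ in these sections, and $n$ is large in terms of both. We consider integers
\[
n=m+p+p',\qquad p=Nk,\qquad 0\le p'\le p,\qquad \tfrac13\log^2n\le p\le c_*n,
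\]
where $c_*\le\beta_+^{-k}$ is a small constant. Put $K=e^{\kappa p}$. Then $K$ exceeds any fixed power of $n$.

\subsection{The coins}
Let $a_1,a_2,\dots$ be independent letters with law $(\pi_a)$, so that
\[
\beta=\sum_{i\ge1}c_{a_i}r_{a_1}\cdots r_{a_{i-1}}
\]
has law $\mu$. Let $u$ be the shortest prefix with $|r_u|\le K^{-3}$. Unless stated otherwise, probabilities in Sections 3--5 are conditional on $u$. Put
\[
J_*=g_u(J),\qquad \mu_*=g_u\mu,\qquad\beta_*=\min J_*,\qquad R=\beta_*^k,\qquad\Lambda=\beta_*^p=R^N .
\]
For $t\in J_*$ and $j\le n$ we have $t^j\asymp\beta_*^j$. Also $p\le n/R$, and we take $\kappa$ so small that $K^3\le\Lambda^\delta$.

For each $j\ge1$ with $\rho^j\le\Lambda/K$, let $\sigma_j$ be the first index with
\[
|(c_1-c_0)r_{a_1}\cdots r_{a_{\sigma_j}}|\le\beta_*^{-m-p}\rho^j .
\]
If one of the $L$ letters after $a_{\sigma_j}$ belongs to $\{0,1\}$, let $a_i$ be the first such letter. We call it a \emph{coin}, and put
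\[
\omega_j=a_i,\qquad d_j=\beta_*^{m+p}(c_1-c_0)r_{a_1}\cdots r_{a_{i-1}} .
\]
If there is no such letter, or if $\Lambda/K<\rho^j\le\Lambda$, put $d_j=0$ and let $\omega_j$ be an independent fair bit. In all cases
\begin{equation}\label{E:d}
d_j=0\quad\text{or}\quad\underline r^L\rho^j\le|d_j|\le\rho^j .
\end{equation}
We have $\sigma_j>|u|$, and $\sigma_{j-1}>\sigma_j+L$ by \eqref{E:rho}.

Replace every coin by the letter $0$. Let $\mathcal G$ be the $\sigma$-algebra generated by the resulting sequence, and let $\alpha\in J_*$ be the point that it codes. Changing a coin preserves all ratios and probabilities. So $d=(d_j)$ is $\mathcal G$-measurable, the $\omega_j$ are independent fair bits given $\mathcal G$, and
\begin{equation}\label{E:split}
\beta=\alpha+\beta_*^{-m-p}\tau,\qquad\tau=\sum_j\omega_jd_j,\qquad|\beta-\alpha|\le2\beta_*^{-m}/K .
\end{equation}

For $1\le i\le N$, say that $j$ has \emph{level} $i$ if $R^{i-1}<\rho^j\le R^i$. Let $\tau_i$ be the part of $\tau$ of level $i$, so $|\tau_i|\le2R^i$. The bits of level $i$ have at most $2R^\delta$ configurations. Let $\mathfrak m_i$ be the number of $j$ of level $i$ with $d_j=0$. Call $d$ \emph{regular} if $\prod_i\rho^{\mathfrak m_i}\le\Lambda^{2\delta}$.

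\begin{lemma}\label{L:coins}
$(i)$ $\Pp(\alpha\in E)\le\Lambda^\delta\mu_*(E)$ for every Borel set $E$.

$(ii)$ The vector $d$ takes at most $\Lambda^{2\delta}$ values.

$(iii)$ It is regular with probability at least $1-\Lambda^{-c}$.
\end{lemma}
\begin{proof}
There are at most $l=\log\Lambda/\log\rho$ coins, and $2^l\le\Lambda^\delta$. This gives $(i)$.

The vector $d$ is determined by the number of occurrences of each letter up to the first of the times $\sigma_j$, together with, for each $j$, the $L$ letters after $\sigma_j$ and the number of occurrences of each letter between $\sigma_j$ and $\sigma_{j-1}$. By \eqref{E:rho} there are at most $(Cn)^{\#\mathcal A}\rho^{\delta l}\le\Lambda^{2\delta}$ possibilities.

The searches for a coin fail independently, each with probability at most $\delta/2$. By Hoeffding's inequality, at most $\delta l$ of them fail, except with probability $\Lambda^{-c}$. In that case $\prod\rho^{\mathfrak m_i}\le\rho K\Lambda^\delta\le\Lambda^{2\delta}$.
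\end{proof}

\subsection{Linearization}
Put
\[
y=Y_m(\alpha)+Y_m'(\alpha)(\beta-\alpha),\qquad b(\alpha)=\beta_*^{-m-p}\alpha^pY_m'(\alpha)\asymp1,
\]
so that
\begin{equation}\label{E:y}
\alpha^py=\alpha^pY_m(\alpha)+b(\alpha)\tau .
\end{equation}
Let $\mathcal E$ be the event that $\alpha$ and $\beta$ lie in the same cylinder of order $m$ and that $K^{-1/2}\le Y_j(\beta)\le1-K^{-1/2}$ for $m\le j\le n$. By Lemma \ref{L:bdry} and \eqref{E:split}, without conditioning on $u$,
\begin{equation}\label{E:good}
\Pp(\mathcal E^c)\le Cn^2K^{-s_0/2}.
\end{equation}
On $\mathcal E$ we have $|y-Y_m(\beta)|\le Cn\beta_*^{-m}$ by \eqref{E:der}. By induction, $y\in[0,1)$, the first $p+p'$ digits of $y$ in base $\alpha$ are those of $Y_m(\beta)$ in base $\beta$, and
\begin{equation}\label{E:shadow}
|T_\alpha^jy-Y_{m+j}(\beta)|\le Cn\beta_+^{2p}\beta_*^{-m}\le K^{-2}\qquad(0\le j\le p+p').
\end{equation}
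The following estimate is the heart of the paper.

\begin{proposition}\label{P:key}
There are $k$ and $\eta_0>0$ such that the following holds for all small $\kappa$ and large $n$. There is a random variable $\chi\in[0,1]$, equal to $1$ on $\mathcal E$ and to $0$ when $y\notin[0,1)$, such that
\[
\E\,\big|\E\big(\chi\,e(\xi T_\alpha^py)\mid\mathcal G\big)\big|\le\Lambda^{-\eta_0}
\]
for all integers $\xi$ with $K^3\le|\xi|\le\Lambda^\delta$.
\end{proposition}

\subsection{Exponential sums over one level}
In this subsection $d$ is any vector satisfying \eqref{E:d}, and $\E_\omega$ is the average over the bits of level $i$.

\begin{lemma}\label{L:moment}
Let $F(t)=\E_\omega f_\omega e(t\tau_i/R^i)$ with $|f_\omega|\le1$, and let $V$ be an interval of length $R$. Then
\[
\sum_{l\in\mathbb Z,\ [l,l+1]\subset V}\ \sup_{[l,l+1]}|F|^q\le CR^\delta\rho^{\mathfrak m_i}.
\]
\end{lemma}
\begin{proof}
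The supremum over a unit interval is at most the integral of $|F|^q+q|F|^{q-1}|F'|$, and $F'/4\pi$ is a sum of the same form as $F$. So it suffices to bound $\int_V|F|^q$. Majorize $\one_V$ by a Fej\'er kernel whose Fourier transform is supported in $[-1/R,1/R]$ and bounded by $CR$. Expanding the $q$-th power gives
\[
\int_V|F|^q\le CR\cdot\Pp\Big(\Big|\sum n_jd_j\Big|\le R^{i-1}\Big).
\]
Here $j$ runs over the indices of level $i$ with $d_j\ne0$, and the $n_j+q/2$ are independent binomial variables with parameters $(q,1/2)$.

Divide $\mathbb Z$ into blocks of $M$ consecutive integers. The law of $n_j$ is unimodal, with maximum at most $q^{-1/2}$. Hence the sum over all blocks of its maximum on the block is at most $1/M+3q^{-1/2}\le2/M$. Now prescribe a block for each $n_j$. If two choices of $(n_j)$ in these blocks differ, and $j$ is the largest index where they do, the two sums differ by at least
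\[
\underline r^L\rho^j-2M\rho^{j-1}\ge\tfrac12\underline r^LR^{i-1}.
\]
So at most $C$ choices satisfy $|\sum n_jd_j|\le R^{i-1}$. There are at least $l=\log R/\log\rho-1-\mathfrak m_i$ indices $j$. Summing over the blocks and using \eqref{E:rho}, the probability is at most $C(2/M)^l\le CR^{\delta-1}\rho^{\mathfrak m_i}$.
\end{proof}

For $0\le j<m$, let $\mathcal Q_j$ be the partition of $J_*$ generated by the cylinders of order $j$ and the dyadic intervals whose length lies in $(\beta_*^{-j}/2n,\beta_*^{-j}/n]$. These partitions are nested, and $\#\mathcal Q_j\le Cn^2\beta_*^j$ by Lemma \ref{L:cut}. The function $b$ is discontinuous, but it is as spread out as a linear function with respect to these partitions.

\begin{lemma}\label{L:cells}
Let $Q\in\mathcal Q_j$. The oscillation of $b$ on $Q$ is at most $C\beta_*^{-j}$. If $j+k<m$ and $U$ is an interval with $|U|\ge\beta_*^{-j-k}$, then $b(Q')$ meets $U$ for at most $Ck|U|\beta_*^{j+k}$ of the sets $Q'\in\mathcal Q_{j+k}$ contained in $Q$.
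\end{lemma}
\begin{proof}
Let $b_j(\alpha)=\beta_*^{-m-p}\sum_{i\le j}\alpha^{m+p-1-i}Y_i(\alpha)$. By \eqref{E:der}, $|b-b_j|\le C\beta_*^{-j}$. On a cylinder of order $j$, all terms of $b_j$ are increasing and $b_j'\asymp n$, the lower bound coming from the term $i=0$. This gives the first claim.

Since $n$ is large compared with $R$, Lemma \ref{L:cut}$(i)$ shows that $Q$ meets at most $k+1$ cylinders of order $j+k$. In each of them, the bounds on $b_{j+k}$ confine the set $\{b\in U\}$ to an interval of length $C|U|/n$. The second claim follows.
\end{proof}

Fix $\xi$ as in Proposition \ref{P:key}. Let $j_0$ be the least integer with $\beta_*^{j_0}\ge|\xi|R^\delta$, and put $\mathcal P_i=\mathcal Q_{j_0+ik}$ for $0\le i\le N$. For $Q\in\mathcal P_i$,
\begin{equation}\label{E:P}
|Q|\le\frac{R^{-i-\delta}}{n|\xi|},\qquad \operatorname*{osc}_Qb\le\frac{CR^{-i-\delta}}{|\xi|}.
\end{equation}
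Each member of $\mathcal P_{i-1}$ contains at most $CkR$ members of $\mathcal P_i$. Also $K^2\#\mathcal P_0\le\Lambda^{2\delta}/n$.

\begin{lemma}\label{L:level}
Let $Q\in\mathcal P_{i-1}$, $|f_\omega|\le1$ and $|\xi|/2\le|\eta|\le2|\xi|$. Then
\[
\sum_{Q'\in\mathcal P_i,\ Q'\subset Q}\ \ \sup_{\alpha\in Q',\ |\eta'-\eta|\le R^{-i}}\big|\E_\omega f_\omega e(\eta'b(\alpha)\tau_i)\big|^q\le CkR^{2\delta}\rho^{\mathfrak m_i}.
\]
\end{lemma}
\begin{proof}
The numbers $\eta'R^ib(\alpha)$ that occur lie in an interval of length $CR$, by \eqref{E:P}. By Lemma \ref{L:cells}, each unit interval is reached from at most $CkR^\delta$ sets $Q'$. Apply Lemma \ref{L:moment}.
\end{proof}

\section{The Fourier estimate for measures of large dimension}

In this section we prove Proposition \ref{P:key} when $\dim\mu>1/2$. Until Subsection 4.3, $d$ is fixed and $\alpha$ is a variable in $J_*$.

\subsection{The cut-off}
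Consider words $w=v_Nv_{N-1}\cdots v_1$ made of blocks $v_i\in\Sigma_k(\beta_*)$. Put
\[
\zeta_i=\zeta_i(\alpha,\omega,v_i)=b(\alpha)\tau_i-\alpha^{(i-1)k}P_{v_i}(\alpha),\qquad|\zeta_i|\le CR^i .
\]
By \eqref{E:y},
\[
Z_w:=\alpha^py-P_w(\alpha)=\alpha^pY_m(\alpha)+\zeta_N+\dots+\zeta_1 .
\]
For $\alpha,\alpha'\in J_*$,
\begin{equation}\label{E:zeta}
|\zeta_i(\alpha)-\zeta_i(\alpha')|\le CR^i\big(|b(\alpha)-b(\alpha')|+p|\alpha-\alpha'|\big).
\end{equation}

We round these quantities to the lattice $\mathbb L=K^{-2}\mathbb Z$. Let $j_0'$ be the least integer with $\beta_*^{j_0'}\ge K^2$. On each member of $\mathcal Q_{j_0'+ik}$, let $\tilde\zeta_i$ be a point of $\mathbb L$ nearest to the value of $\zeta_i$ at a fixed point of that member. Then $|\tilde\zeta_i-\zeta_i|\le CK^{-2}$. The function $\tilde\zeta_i$ does not depend on $\xi$. It is constant in $\alpha$ on each member of $\mathcal P_{i-1}$, because $|\xi|\ge K^3$. Let $z(\alpha)\in\mathbb L$ be nearest to $\alpha^pY_m(\alpha)$, and put $\tilde Z_w=z(\alpha)+\sum_i\tilde\zeta_i$. Then $|\tilde Z_w-Z_w|\le1/(2K)$.

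Define
\[
A_w=\Big\{Z\ge\frac1K\colon\sum_{l=j+1}^pw_l\beta_*^{j-l}+\beta_*^{j-p}Z\le1-\frac1K\ \text{ for }0\le j\le p\Big\},
\qquad\chi=\sum_w\one_{A_w}(\tilde Z_w).
\]
The set $A_w$ lies in $[0,1]$, and it is empty unless $w\in\Sigma_p(\beta_*)$.

Replacing $(\beta_*,\tilde Z_w)$ by $(\alpha,Z_w)$ changes each of the sums defining $A_w$ by less than $1/K$. So if $\tilde Z_w\in A_w$, the sums formed with $(\alpha,Z_w)$ all lie in $[0,1)$. This means that $y\in[0,1)$, that the expansion of $y$ in base $\alpha$ begins with $w$, and that $Z_w=T_\alpha^py$. In particular $\chi\in\{0,1\}$. Conversely, on $\mathcal E$ the first $p$ digits $w$ of $y$ satisfy $\tilde Z_w\in A_w$, by \eqref{E:shadow}. So $\chi=1$ on $\mathcal E$.

\subsection{Induction on levels}
For $0\le i\le N$, a word $v$ of $N-i$ blocks and $z\in\mathbb L$, put
\[
S_i(v,z,\alpha)=\E_\omega\sum_{v_i,\dots,v_1}\one_{A_{vv_i\cdots v_1}}(z+\tilde\zeta_i+\dots+\tilde\zeta_1)\,e\big(\xi(\zeta_i+\dots+\zeta_1)\big),
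\]
where the average is over the bits of levels at most $i$. Thus $S_0(w,z,\alpha)=\one_{A_w}(z)$, and
\begin{equation}\label{E:SN}
\big|\E\big(\chi\,e(\xi T_\alpha^py)\mid\mathcal G\big)\big|=|S_N(\varnothing,z(\alpha),\alpha)| .
\end{equation}
For $Q\in\mathcal P_i$ define
\[
H_i(v,z,Q)=\sup_Q|S_i(v,z,\cdot)|+R^{-i-\delta/2}\operatorname{Lip}_QS_i(v,z,\cdot).
\]
The Lipschitz constant is taken with respect to the distance
\[
|\xi|\big(|b(\alpha)-b(\alpha')|+p|\alpha-\alpha'|\big),
\]
for which $Q$ has diameter at most $CR^{-i-\delta}$ by \eqref{E:P}. Put $W_i=\sum_{v,z,Q}H_i(v,z,Q)^q$.

\begin{lemma}\label{L:ind}
If $k$ is large enough, then $W_i\le R^{4\delta}\rho^{\mathfrak m_i}W_{i-1}$ for $1\le i\le N$.
\end{lemma}
\begin{proof}
Fix $v$, $z$ and $Q\in\mathcal P_{i-1}$, and let $\omega$ denote the bits of level $i$. On $Q$ we have $S_i(v,z,\alpha)=\E_\omega G_\omega(\alpha)e(\xi b(\alpha)\tau_i)$, where
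\[
G_\omega(\alpha)=\sum_{v_i}e\big(-\xi\alpha^{(i-1)k}P_{v_i}(\alpha)\big)\,S_{i-1}(vv_i,z+\tilde\zeta_i,\alpha),
\]
and $\tilde\zeta_i$ does not depend on $\alpha\in Q$. Let
\[
H=\max_{\omega,v_i}H_{i-1}(vv_i,z+\tilde\zeta_i,Q).
\]

\textbf{Step 1.} For each $\omega$, at most $Ck$ terms of $G_\omega$ are not identically zero on $Q$. Indeed, such a term has $|z+\tilde\zeta_i|\le CR^{i-1}$. For a fixed $\alpha\in Q$, this confines $\alpha^{-k}P_{v_i}(\alpha)$ to an interval of length $C/R$. The same then holds for $\beta_*^{-k}P_{v_i}(\beta_*)$, since $|\alpha-\beta_*|\le CK^{-3}$. These numbers are the left endpoints of distinct cylinders of order $k$ of $T_{\beta_*}$, so Lemma \ref{L:cut}$(ii)$ applies.

\textbf{Step 2.} By Step 1, $|G_\omega|\le CkH$. Each $S_{i-1}$ that occurs has Lipschitz constant at most $R^{i-1+\delta/2}H$ on $Q$. Together with \eqref{E:zeta}, this gives
\[
\operatorname{Lip}_QS_i(v,z,\cdot)\le CkR^iH .
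\]
It also shows that each $S_{i-1}$ oscillates by at most $CR^{-\delta/2}H$ on $Q$. The phase $\xi\alpha^{(i-1)k}P_{v_i}(\alpha)$ oscillates by at most $C|\xi|pR^i|Q|\le CR^{-\delta}$, because $p\le n/R$. So $G_\omega$ oscillates by at most $CkR^{-\delta/2}H$ on $Q$.

\textbf{Step 3.} Freeze $G_\omega$ at one point of $Q$. We obtain numbers $|f_\omega|\le1$ such that for every $Q'\in\mathcal P_i$ contained in $Q$,
\[
H_i(v,z,Q')\le CkH\Big(\sup_{\alpha\in Q'}\big|\E_\omega f_\omega e(\xi b(\alpha)\tau_i)\big|+R^{-\delta/2}\Big).
\]
There are at most $CkR$ such $Q'$, and $q\delta/2\ge1$. So Lemma \ref{L:level} gives
\[
\sum_{Q'\subset Q}H_i(v,z,Q')^q\le Ck^{q+1}R^{2\delta}\rho^{\mathfrak m_i}H^q .
\]
Bound $H^q$ by the sum over $\omega$ and $v_i$, and then sum over $v$, $z$ and $Q$. For fixed $\omega$, $v_i$ and $Q$, the map $z\mapsto z+\tilde\zeta_i$ is a bijection of $\mathbb L$. There are at most $2R^\delta$ values of $\omega$. Hence $W_i\le Ck^{q+1}R^{3\delta}\rho^{\mathfrak m_i}W_{i-1}$. Finally, $Ck^{q+1}\le\beta_-^{\delta k}\le R^\delta$ for large $k$.
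\end{proof}

\subsection{Probability of a bad pair}
We have $W_0\le C\Lambda K^2\#\mathcal P_0\le\Lambda^{1+2\delta}$. So Lemma \ref{L:ind} gives $W_N\le\Lambda^{1+8\delta}$ for regular $d$. Call $(z,Q)\in\mathbb L\times\mathcal P_N$ \emph{bad} if $H_N(\varnothing,z,Q)>\Lambda^{-\delta/q}$ for some regular value of $d$. By Lemma \ref{L:coins}$(ii)$, there are at most $\Lambda^{1+11\delta}$ bad pairs. Let $E$ be the set of $\alpha\in J_*$ that lie in some $Q$ with $(z(\alpha),Q)$ bad.

We now bound $\mu_*(E)=\Pp(\beta\in E)$. Let $u'$ be the shortest prefix of $a_1a_2\cdots$ with $|r_{u'}|\le\beta_*^{-m}$, and write $\beta=g_u(t)=g_{u'}(t')$. Both $t$ and $t'$ have law $\mu$, and $t'$ is independent of $u'$. Apply Lemma \ref{L:mu}$(ii)$ to $t$ and to $t'$. Outside an event of probability $C(K^3/\Lambda)^\gamma$, we have
\begin{equation}\label{E:light}
\mu_*(B(\beta,3/\Lambda))\le CK^3\Lambda^{-s},\qquad\mu(B(t',2/\Lambda))\le C\Lambda^{-s}.
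\end{equation}

Fix a pair $(z,Q)$. We claim that
\begin{equation}\label{E:pair}
\Pp\big(\beta\in Q,\ z(\beta)=z,\ \text{and \eqref{E:light} holds}\big)\le CnK^3\Lambda^{-2s}.
\end{equation}
We may assume that some point of $Q$ satisfies the first inequality in \eqref{E:light}. Both $Q$ and $g_{u'}(J)$ have length at most $1/\Lambda$. So they meet with probability at most $CK^3\Lambda^{-s}$. Given $u'$, the interval $g_{u'}(J)$ meets at most $Cn$ cylinders of order $m$. On each of them $\beta^pY_m(\beta)$ has derivative at least $c\beta_*^{m+p}$. Thus $z(\beta)=z$ confines $t'$ to $Cn$ intervals of length $1/\Lambda$. The points of these intervals that satisfy the second inequality in \eqref{E:light} have $\mu$-measure at most $Cn\Lambda^{-s}$. This proves \eqref{E:pair}.

Summing over the bad pairs and using Lemma \ref{L:coins}$(i)$, we get
\[
\Pp(\alpha\in E)\le\Lambda^\delta\big(\Lambda^{1+13\delta-2s}+C\Lambda^{\delta-\gamma}\big)\le\Lambda^{-\delta},
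\]
by the choice of $\delta$. If $d$ is regular and $\alpha\notin E$, then \eqref{E:SN} is at most $\Lambda^{-\delta/q}$. It is always at most $1$. With Lemma \ref{L:coins}$(iii)$, this proves Proposition \ref{P:key} for $\dim\mu>1/2$. \qed

\section{The Fourier estimate for large bases}

In this section we prove Proposition \ref{P:key} when $\dim\mu\le1/2$. Now $\beta_*>\beta_\mu\ge3$. Put
\[
\Theta(t)=1+\min\{2\beta_*,\|t\|^{-1}\}.
\]
The function $\log\Theta$ has Lipschitz constant at most $2\beta_*$.

\begin{lemma}\label{L:Theta}
There is an absolute constant $C_0$ such that for $\alpha\in[\beta_*/2,2\beta_*]$, $l\ge0$ and every unit interval $U$,
\[
\int_U\prod_{j=0}^{l-1}\Theta(t\alpha^j)\,dt\le(C_0\log\beta_*)^l .
\]
\end{lemma}
\begin{proof}
Cover $U$ by $\lceil\alpha\rceil$ consecutive intervals of length $1/\alpha$. On each of them $\Theta$ varies by a factor at most $e^4$. So the suprema of $\Theta$ on these intervals add up to at most $2e^4\alpha\int_0^1\Theta\le C_0\alpha\log\beta_*$. By induction, the other $l-1$ factors have integral at most $\alpha^{-1}(C_0\log\beta_*)^{l-1}$ on each interval.
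\end{proof}

Put $\Delta=(C_0\log\beta_*)^p$. By \eqref{E:betamu}, $\Delta\le\Lambda^{s_0/(4q)}$.

\subsection{The cut-off}
For $t\in[0,1]$, let $\psi_t$ be the convolution of $\one_{[1/2K,\,t-1/2K]}$ with a fixed smooth probability density, rescaled to have support in $(-1/2K,1/2K)$. Then $0\le\psi_t\le\one_{(0,t)}$, $\psi_t=1$ on $[1/K,t-1/K]$, and $|\hat\psi_t(\eta)|\le C_A(1+|\eta|/K)^{-A}$ for every $A$. Also $|\hat\psi_t|\le1$.

The map $T_\alpha^p$ sends the cylinder of $w\in\Sigma_p(\alpha)$ onto an interval $[0,t_w)$. If $y$ lies in this cylinder, put $\chi=\psi_{t_w}(T_\alpha^py)$. If $y\notin[0,1)$, put $\chi=0$. On $\mathcal E$, \eqref{E:shadow} shows that moving $y$ by $\alpha^{-p}/K$ does not change its first $p$ digits, so $\chi=1$.

We have $\chi\,e(\xi T_\alpha^py)=G(\alpha^py)$ for a smooth compactly supported function $G$ with
\[
\hat G(\eta)=\sum_{w\in\Sigma_p(\alpha)}\hat\psi_{t_w}(\eta-\xi)\,e(-\eta P_w(\alpha)).
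\]
Let $\Psi_j(t)$ be the same sum formed with $j$ in place of $p$ and $[0,t)$ in place of $[0,1)$. Thus $\Psi_0(t)=\hat\psi_t(\eta-\xi)$, $\Psi_j(0)=0$ and $\Psi_p(1)=\hat G(\eta)$. Splitting according to the first digit gives
\[
\Psi_j(t)=\sum_{0\le a<\lfloor\alpha t\rfloor}e(-\eta a\alpha^{j-1})\,\Psi_{j-1}(1)+e\big(-\eta\lfloor\alpha t\rfloor\alpha^{j-1}\big)\Psi_{j-1}(T_\alpha t).
\]
Summing the geometric series, we get $\sup|\Psi_j|\le\Theta(\eta\alpha^{j-1})\sup|\Psi_{j-1}|$. Hence
\[
|\hat G(\eta)|\le\Pi(\eta,\alpha)\sup_t|\hat\psi_t(\eta-\xi)|,\qquad\Pi(\eta,\alpha)=\prod_{j=0}^{p-1}\Theta(\eta\alpha^j).
\]
Let $\Gamma(\eta,\alpha)=|\E_\omega e(\eta b(\alpha)\tau)|$ and $V=[\xi-\lceil K^2\rceil,\xi+\lceil K^2\rceil]$. By Fourier inversion and \eqref{E:y},
\begin{equation}\label{E:inv}
\big|\E\big(\chi\,e(\xi T_\alpha^py)\mid\mathcal G\big)\big|\le\int_V\Pi\,\Gamma\,d\eta+\Lambda^{-1}.
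\end{equation}
Indeed, by Lemma \ref{L:Theta} the complement of $V$ contributes at most $C_A\Delta K^{2-A}$, and we take $A$ large in terms of $\kappa$.

\subsection{Induction on levels}
Fix a regular $d$. We have $\Pi=\prod_{i=1}^N\Pi_i$ and $\Gamma=\prod_{i=1}^N\Gamma_i$, where
\[
\Pi_i=\prod_{(i-1)k\le j<ik}\Theta(\eta\alpha^j),\qquad\Gamma_i=|\E_\omega e(\eta b(\alpha)\tau_i)| .
\]
Let $\mathcal U_i$ be the partition of $V$ into dyadic intervals with length in $(R^{-i}/2,R^{-i}]$. Put
\[
W_i=\sum_{U\in\mathcal U_i}\sum_{Q\in\mathcal P_i}\ \sup_{U\times Q}\prod_{l\le i}\Pi_l\Gamma_l^q,\qquad\text{so that } W_0\le\Lambda^{2\delta}.
\]

Fix $U\in\mathcal U_{i-1}$ and $Q\in\mathcal P_{i-1}$. For each $U'\in\mathcal U_i$ inside $U$, Lemma \ref{L:level} gives
\[
\sum_{Q'\in\mathcal P_i,\ Q'\subset Q}\ \sup_{U'\times Q'}\Gamma_i^q\le CkR^{2\delta}\rho^{\mathfrak m_i}.
\]
On $U'\times Q$, the number $\eta\alpha^j$ varies by at most $C\beta_*^jR^{-i}$, by \eqref{E:P} and $p\le n/R$. Summing over $j<ik$, we see that $\Pi_i$ varies by a bounded factor there. So for any $\alpha\in Q$,
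\[
\sum_{U'\subset U}\sup_{U'\times Q}\Pi_i\le CR^i\int_U\Pi_i(\eta,\alpha)\,d\eta\le CR(C_0\log\beta_*)^k .
\]
The last step uses Lemma \ref{L:Theta} with $t=\eta\alpha^{(i-1)k}$. Therefore, for large $k$,
\[
W_i\le R^{1+3\delta}(C_0\log\beta_*)^k\rho^{\mathfrak m_i}W_{i-1}.
\]
It follows that
\[
\sum_{Q\in\mathcal P_N}\sup_{\alpha\in Q}\int_V\Pi\,\Gamma^q\,d\eta\le\Lambda^{-1}W_N\le\Delta\Lambda^{7\delta}.
\]

By Lemmas \ref{L:mu}$(i)$ and \ref{L:coins}$(i)$, we have $\Pp(\alpha\in Q)\le C\Lambda^{2\delta-s_0}$ for $Q\in\mathcal P_N$. Let $\mathcal R$ be the event that $d$ is regular. Summing over the at most $\Lambda^{2\delta}$ values of $d$,
\[
\E\Big(\one_{\mathcal R}\int_V\Pi\,\Gamma^q\,d\eta\Big)\le C\Delta\Lambda^{11\delta-s_0}\le\Delta\Lambda^{-s_0/2}.
\]
Also $\int_V\Pi\,d\eta\le3K^2\Delta$ by Lemma \ref{L:Theta}. H\"older's inequality now gives
\[
\E\Big(\one_{\mathcal R}\int_V\Pi\,\Gamma\,d\eta\Big)\le3K^2\Delta\Lambda^{-s_0/(2q)}\le\Lambda^{-s_0/(8q)}
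\]
when $\kappa$ is small. With \eqref{E:inv} and Lemma \ref{L:coins}$(iii)$, this completes the proof of Proposition \ref{P:key}. \qed

\section{Convergent part of Theorem \ref{T:main}}

From now on constants may depend on $k$ and $\kappa$. Both parts of Theorem \ref{T:main} follow from the next statement, in which the supremum is over intervals.

\begin{proposition}\label{P:disc}
Let $n$ be large and $\log^2n\le\ell\le cn$. There are $J$-valued random variables $\beta,\alpha$ such that $\beta$ has law $\mu$, $|\beta-\alpha|\le\beta^{\ell-n}$, and
\[
\E\sup_B\big|\Pp(Y_n(\beta)\in B\mid\alpha)-\nu_\alpha(B)\big|\le Ce^{-c\ell}.
\]
\end{proposition}
\begin{proof}
Let $p$ be the largest multiple of $k$ not exceeding $\ell/2$. Put
\[
p'=\Big\lceil\frac{7\log K}{\log(1/\theta)}\Big\rceil,\qquad A=\frac{7\log\beta_+}{\log(1/\theta)},\qquad X=\lfloor K^{A+4}\rfloor .
\]
Choose $\kappa$ so small that $p'\le p$ and $K^{A+4}\le\beta_-^{p\min\{\delta,\eta_0\}}$. Take $\beta$, $\alpha$ and $\mathcal G$ from Section 3, with $m=n-p-p'\ge n-\ell$. The bound on $|\beta-\alpha|$ follows from \eqref{E:split}. By Jensen's inequality it suffices to prove the estimate with conditioning on $\mathcal G$ instead of $\alpha$.

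Define a random measure on $[0,1)$ and a trigonometric polynomial by
\[
\lambda(I)=\E\big(\chi\one_I(T_\alpha^py)\mid\mathcal G\big),\qquad f(t)=\sum_{|\xi|<K^3}\hat\lambda(\xi)e(\xi t).
\]
Then $\|f\|_\infty\le3K^3$ and $\|f\|_{BV}\le CK^6$. For each interval $I$ there are trigonometric polynomials $S^-\le\one_I\le S^+$ of degree at most $X$, with $\int(S^+-S^-)\le2/X$ and $|\hat S^\pm(\xi)|\le C/|\xi|$ for $\xi\neq0$ (Selberg's polynomials, \cite[Chapter 1]{Mo}). Integrating them against $\lambda$ and $f$ gives
\[
\sup_I\Big|\lambda(I)-\int_If\Big|\le\frac{CK^3}{X}+C\sum_{K^3\le|\xi|\le X}\frac{|\hat\lambda(\xi)|}{|\xi|}.
\]
By Proposition \ref{P:key}, the right side has expectation at most $CK^{-A-1}$.

For an interval $B$, the set $T_\alpha^{-p'}B$ is a union of at most $CK^A$ intervals. By Lemma \ref{L:mix}, the integral of $f$ over this set is $\hat\lambda(0)\nu_\alpha(B)+O(K^6\theta^{p'})$. Hence
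\[
\E\sup_B\big|\lambda(T_\alpha^{-p'}B)-\hat\lambda(0)\nu_\alpha(B)\big|\le C/K .
\]
Let $B^+$ and $B^-$ be $B$ enlarged and shrunk by $K^{-2}$, and let $\epsilon=\Pp(\mathcal E^c\mid\mathcal G)$. Since $\chi=1$ on $\mathcal E$, we have $0\le1-\hat\lambda(0)\le\epsilon$. By \eqref{E:shadow},
\[
\lambda(T_\alpha^{-p'}B^-)-\epsilon\le\Pp(Y_n(\beta)\in B\mid\mathcal G)\le\lambda(T_\alpha^{-p'}B^+)+\epsilon .
\]
The proposition now follows from \eqref{E:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equi}]
Take $\ell=cn$ in Proposition \ref{P:disc}, and replace $\nu_\alpha$ by $\nu_\beta$ using Lemma \ref{L:pert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}: the convergent part]
By Theorem \ref{T:equi} and Lemma \ref{L:mix}, $\mu\{Y_n\in B_n\}\le C\varphi(n)+Ce^{-cn}$. The Borel--Cantelli lemma applies.
\end{proof}

\section{Divergent part of Theorem \ref{T:main}}

Put $X_n(\beta)=\one_{B_n}(Y_n(\beta))-\nu_\beta(B_n)$. Since $\varphi(n)\le|B_n|\le2\varphi(n)$, we have $\nu_\beta(B_n)\asymp\varphi(n)$.

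\begin{lemma}\label{L:cov}
For $1\le n\le n'$,
\[
\Big|\int X_nX_{n'}\,d\mu\Big|\le C\theta^{n'-n}\varphi(n')+C(n')^{-3}.
\]
\end{lemma}
\begin{proof}
We may assume that $n'$ is large. Put $\ell=\log^2n'$ and $j=n'-n$.

Suppose first that $j\ge2\ell$. Take $\beta,\alpha$ from Proposition \ref{P:disc} at time $n'$ with this $\ell$. Then $|\beta-\alpha|\le r\beta^{-n}$ with $r=\beta_-^{-\ell}$. By Lemma \ref{L:bdry} and \eqref{E:der}, outside an event of probability $Cnr^{s_0}$, the points $Y_n(\alpha)$ and $Y_n(\beta)$ are within $Cr$ of each other and on the same side of each endpoint of $B_n$. With Lemma \ref{L:pert}, this gives $\E|X_n(\beta)-X_n(\alpha)|\le Ce^{-c\ell}$. By Proposition \ref{P:disc} and Lemma \ref{L:pert}, $\E|\E(X_{n'}(\beta)\mid\alpha)|\le Ce^{-c\ell}$. So the integral is $O(e^{-c\ell})=O((n')^{-3})$.

Suppose now that $j<2\ell$, so that $n\ge n'/2$. Take $\beta,\alpha$ from Proposition \ref{P:disc} at time $n$, with $cn$ in place of $\ell$. We have $X_nX_{n'}=F_\beta(Y_n(\beta))$, where
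\[
F_\beta(t)=\big(\one_{B_n}(t)-\nu_\beta(B_n)\big)\big(\one_{B_{n'}}(T_\beta^jt)-\nu_\beta(B_{n'})\big).
\]
The function $F_\alpha$ is a bounded step function with at most $C^{j+1}$ steps. By Lemma \ref{L:pert}, $|F_\beta-F_\alpha|\le Ce^{-cn}$ outside a union of at most $C^j$ intervals, determined by $\alpha$, of total length at most $C^je^{-cn}$. Apply Proposition \ref{P:disc} to these intervals and to the steps of $F_\alpha$. Since $C^j=e^{O(\log^2n)}$, we obtain
\[
\int X_nX_{n'}\,d\mu=\E\int F_\alpha\,d\nu_\alpha+O(e^{-cn}).
\]
Lemma \ref{L:mix} with $f=\one_{B_n}h_\alpha$ gives $|\int F_\alpha\,d\nu_\alpha|\le C\theta^j\varphi(n')$.
\end{proof}

We use the G\'al--Koksma lemma in the following form.

\begin{lemma}[{\cite[Lemma 1.5]{Ha}}]\label{L:GK}
Let $F_n\ge0$ be measurable functions on a probability space. Let $0\le f_n\le\phi_n$ be bounded sequences with $\Psi(N)=\sum_{n\le N}\phi_n\to\infty$. Suppose that
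\[
\int\Big(\sum_{a\le n<b}(F_n-f_n)\Big)^2\le C\sum_{a\le n<b}\phi_n\quad\text{for all }a<b .
\]
Then for every $\epsilon>0$, almost surely,
\[
\sum_{n\le N}(F_n-f_n)=O\big(\Psi(N)^{1/2}\log^{3/2+\epsilon}\Psi(N)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}: the divergent part]
Choose $C_1$ with $\nu_\beta(B_n)\le C_1\varphi(n)$ for all $\beta\in J$ and all $n$. Put $f_n=C_1\varphi(n)$, $F_n=X_n+f_n$ and $\phi_n=f_n+n^{-2}$. Summing the bound of Lemma \ref{L:cov} over $a\le n\le n'<b$ verifies the hypothesis of Lemma \ref{L:GK}, which gives \eqref{E:count}. The main term of \eqref{E:count} is $\asymp\Phi(N)$. So $\mu$-almost every $\beta\in J$ belongs to $E_x(\{x_n\},\varphi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Cantor}]
Here $\dim\mu=\log2/\log3>1/2$, so $\beta_\mu=1$. Applying \eqref{E:count} with $B_n$ equal to a fixed interval with rational endpoints gives equidistribution. For the two limits, apply Theorem \ref{T:main} with $x_n=y$, taking $\varphi(n)=1/(ln\log n)$ and $\varphi(n)=l/(n(\log n)^2)$ for large $n$, for each positive integer $l$.
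\end{proof}

\begin{thebibliography}{99}
\bibitem{ABS} A. Algom, S. Baker and P. Shmerkin, \emph{On normal numbers and self-similar measures}, Adv. Math. 399 (2022), 108276.
\bibitem{AP} M. Aspenberg and T. Persson, \emph{Shrinking targets in parametrised families}, Math. Proc. Cambridge Philos. Soc. 166 (2019), 265--295.
\bibitem{Ba} S. Baker, \emph{Equidistribution results for self-similar measures}, Int. Math. Res. Not. (2022); arXiv:2002.11607.
\bibitem{BHZ} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, arXiv:2409.08061.
\bibitem{CY} S. Chow and H. Yu, \emph{On a conjecture of Velani}, arXiv:2610.28839.
\bibitem{DLWW} X.-R. Dai, B. Li, B. Wang and Y.-F. Wu, \emph{Metric results for dyadic approximation on the middle-third Cantor set}, arXiv:2606.25305.
\bibitem{Do} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998), 357--390.
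\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE 11 (2018), 1457--1485.
\bibitem{FL} D.-J. Feng and K.-S. Lau, \emph{Multifractal formalism for self-similar measures with weak separation condition}, J. Math. Pures Appl. 92 (2009), 407--428.
\bibitem{Ha} G. Harman, \emph{Metric Number Theory}, Oxford University Press, 1998.
\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. 202 (2015), 427--479.
\bibitem{La} I. {\L}aba, \emph{Maximal operators and decoupling for $\Lambda(p)$ Cantor measures}, Ann. Fenn. Math. 46 (2021), 163--186.
\bibitem{LPWW} B. Li, T. Persson, B. Wang and J. Wu, \emph{Diophantine approximation of the orbit of $1$ in the dynamical system of beta expansions}, Math. Z. 276 (2014), 799--827.
\bibitem{LWW} F. L\"u, B. Wang and J. Wu, \emph{Diophantine analysis of the expansions of a fixed point under continuum many bases}, arXiv:2103.00546.
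\bibitem{LW1} F. L\"u and J. Wu, \emph{Diophantine analysis in beta-dynamical systems and Hausdorff dimensions}, Adv. Math. 290 (2016), 919--937.
\bibitem{LW2} F. L\"u and J. Wu, \emph{On dichotomy law for beta-dynamical system in parameter space}, Math. Z. 296 (2020), 661--683.
\bibitem{Mah} K. Mahler, \emph{Some suggestions for further research}, Bull. Austral. Math. Soc. 29 (1984), 101--108.
\bibitem{May} J. Maynard, \emph{Primes with restricted digits}, Invent. Math. 217 (2019), 127--218.
\bibitem{Mo} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.
\bibitem{Pa} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.
\bibitem{PS} T. Persson and J. Schmeling, \emph{Dyadic Diophantine approximation and Katok's horseshoe approximation}, Acta Arith. 132 (2008), 205--230.
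\bibitem{Ph} W. Philipp, \emph{Some metrical theorems in number theory}, Pacific J. Math. 20 (1967), 109--127.
\bibitem{Re} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. 8 (1957), 477--493.
\bibitem{Sc} J. Schmeling, \emph{Symbolic dynamics for $\beta$-shifts and self-normal numbers}, Ergodic Theory Dynam. Systems 17 (1997), 675--694.
\bibitem{Sn} D. Schnellmann, \emph{Typical points for one-parameter families of piecewise expanding maps of the interval}, Discrete Contin. Dyn. Syst. 31 (2011), 877--911.
\bibitem{Sh} P. Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. 24 (2014), 946--958.
\bibitem{SS} P. Shmerkin and B. Solomyak, \emph{Absolute continuity of self-similar measures, their projections and convolutions}, Trans. Amer. Math. Soc. 368 (2016), 5125--5151.
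\end{thebibliography}
\end{document}
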